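\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Neg}{neg}
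\DeclareMathOperator{\Pos}{pos}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{hypo}[lemma]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Counting real eigenvalues of canonically symplectic operators]{Counting real eigenvalues of canonically symplectic operators beyond the Jones--Grillakis bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real eigenvalues, Morse index, crossing forms, Hadamard-type formulas, star graphs}

\begin{abstract}
Curran and Sukhtaiev proved that the linearisation about a nondegenerate standing wave of the nonlinear Schr\"odinger equation on a compact star graph has at least $|p_c-q_c-\fc|$ positive eigenvalues, where $p_c,q_c$ count conjugate points and $\fc$ is a corner term. We show that this number is the limit at $\la=0$ of the Morse index of a $\la$-dependent fourth-order form, and that it never exceeds $m+1$ on a star with $m$ edges. The total variation of the Morse index is a stronger bound. It requires no nondegeneracy and is exact when the positive eigenvalues are simple. For supercritical powers and waves with separated peaks we deduce that the number of positive eigenvalues lies between $p_c+q_c-2$ and $p_c+q_c$. The restriction on the power is sharp. We also extend the Hadamard-type formulas for canonically symplectic operators to multiple and non-semisimple real eigenvalues, and to infinite deficiency indices.
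\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The instability theorem of Jones \cite{Jon88} and Grillakis \cite{Gri88} detects real eigenvalues of a canonically symplectic operator by comparing the Morse indices of its two self-adjoint blocks. Cox, Curran, Latushkin and Marangell \cite{CCLM23} proved a version for compact intervals using the Maslov index. Curran and Sukhtaiev \cite{CS26} extended it to compact star graphs, as an application of their Hadamard-type formulas for geometrically simple eigenvalues. In these results each real eigenvalue is counted with a sign, and eigenvalues of opposite signs cancel. We show that for the focusing nonlinear Schr\"odinger (NLS) equation nearly all of the real eigenvalues can be lost in this way, and we give a method which recovers them. We first state the results for star graphs and then describe the abstract theorems behind them.

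\subsection{Motivating example: standing waves on a star graph}

Let $\cG$ consist of the edges $[0,\ell_i]$, $i=1,\dots,m$, joined at $x=0$. Fix $p>0$ and $\alpha,\beta\in\R$. By a \emph{standing wave} we mean a real solution $\phi=(\phi_1,\dots,\phi_m)\not\equiv0$ of
\begin{equation}\label{SWE}
\phi''+\beta\phi+|\phi|^{2p}\phi=0
\end{equation}
in the space $\cD$ of edgewise $H^2$ functions $u$ satisfying
\begin{equation}\label{vertex}
u_i(\ell_i)=0,\qquad u_1(0)=\dots=u_m(0)\eqqcolon u(0),\qquad \sum_{i=1}^m u_i'(0)=\alpha u(0).
\end{equation}
The linearisation of the NLS equation about $\phi$ is the operator
\begin{equation}\label{cL}
\cL=\begin{pmatrix}0&-L_-\\ L_+&0\end{pmatrix},\qquad \dom\cL=\cD\oplus\cD,
\end{equation}
denoted by $\mathcal N+V$ in \cite{CS26}, where
\[
L_\pm=-\partial_{xx}+V_\pm,\qquad V_-=-\beta-|\phi|^{2p},\qquad V_+=-\beta-(2p+1)|\phi|^{2p}.
\]
Let $n_+(\cL)$ be the number of positive eigenvalues of $\cL$, counted with geometric multiplicity. Let $L_\pm(t)$ be given by the same expressions and vertex conditions on the star $\cG_t$ with edges $[0,t\ell_i]$. The numbers of conjugate points are
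\[
p_c=\sum_{0<t<1}\dim\ker L_+(t),\qquad q_c=\sum_{0<t<1}\dim\ker L_-(t).
\]
The index theorem \cite[Theorem 1.2]{CS26} assumes that $\ker L_+=\{0\}$, that $\ker L_-=\spn\{\phi\}$, and that the eigenvalue curve $t(\la)$ through $(\la,t)=(0,1)$ has $t''(0)\ne0$. Its conclusion is
\begin{equation}\label{CSbound}
n_+(\cL)\ge|p_c-q_c-\fc|,\qquad \fc=\begin{cases}1,&t''(0)<0,\\0,&t''(0)>0.\end{cases}
\end{equation}

Our main tool is the following quadratic form. Put $L=\frac12(L_++L_-)$ and $U=\frac12(L_--L_+)=p|\phi|^{2p}$, and for $\la>0$ define
\begin{equation}\label{s_intro}
\fs_\la[g]=\int_\cG\left(\frac{|Lg|^2}{U+\la}+(\la-U)|g|^2\right)dx,\qquad g\in\cD.
\end{equation}
Let $\mu(\la)$ be its Morse index, that is, the largest dimension of a subspace on which it is negative definite. We write
\[
\mu^*=\max_{\la>0}\mu(\la),\qquad \Var\mu=\sum_{\la>0}|\mu(\la+)-\mu(\la-)|.
\]

\begin{theorem}\label{thm:index}
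Let $\phi$ be any standing wave, and let $\fc$ be the integer defined in \eqref{c_def}, which agrees with the one in \eqref{CSbound} under the assumptions made there. Then $\mu$ is a step function which vanishes for large $\la$,
\begin{equation}\label{mu0}
\mu(0+)=p_c-q_c-\fc\in\{0,1,\dots,m+1\},
\end{equation}
and
\begin{equation}\label{chain}
p_c+q_c\ \ge\ n_+(\cL)\ \ge\ \Var\mu\ \ge\ 2\mu^*-(p_c-q_c-\fc)\ \ge\ |p_c-q_c-\fc|.
\end{equation}
If the positive eigenvalues of $\cL$ are algebraically simple, then $n_+(\cL)=\Var\mu$.
\end{theorem}

Thus \eqref{CSbound} detects at most $m+1$ eigenvalues, however much the wave oscillates. The form $\fs_\la$ is local and bounded below, so $\mu^*$ can be estimated using test functions with disjoint supports. This leads to bounds in which the \emph{sum} of $p_c$ and $q_c$ replaces their difference.

A \emph{peak} is a strict local maximum of $|\phi|$ in the interior of an edge. A \emph{bump} is the interval between two consecutive zeros of a component $\phi_i\not\equiv0$ in $[0,\ell_i]$. Let $\nu_i$ be the number of bumps on the $i$th edge, and let $\nu=\sum_i\nu_i$.

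\begin{theorem}\label{thm:sum}
Let $\phi$ be a standing wave.
\begin{enumerate}
\item For each $p>2$ there is a constant $R$, depending only on $p$, with the following property. Suppose that $\beta<0$, and let $b$ be the number of peaks lying at distance less than $R|\beta|^{-1/2}$ from the central vertex or from a zero of $\phi$. Then
\begin{equation}\label{sumbound}
p_c+q_c-2-2b\ \le\ n_+(\cL)\ \le\ p_c+q_c.
\end{equation}
If $b=0$ and
\begin{equation}\label{V}
\phi_i'(0)\ne0\ \text{ for all } i,\qquad \alpha\ge\sum_{i=1}^m\frac{\phi_i''(0)}{\phi_i'(0)},
\end{equation}
then $n_+(\cL)=p_c+q_c$, $\ker L_+=\{0\}$ and $\fc=0$.
\item If $p\ge8$ and $\beta\le0$, then $n_+(\cL)\ge2\max_i\nu_i-m-1$.
\item Suppose that a bump $I$ on the $i$th edge satisfies the Vakhitov--Kolokolov instability condition $\langle (L_{+,I})^{-1}\phi,\phi\rangle_{L^2(I)}>0$, where $L_{+,I}$ is the Dirichlet realisation of $L_+$ on $I$. Then $n_+(\cL)\ge2\lfloor\nu_i/K\rfloor-m-1$, where $K$ depends only on $p$, $\beta$ and the height of the bump.
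\end{enumerate}
\end{theorem}

The next theorem gives exact counts for waves which vanish at the central vertex. For $m\ge3$ these waves are excluded in \cite{CS26}, since $\dim\ker L_-=m-1$.

\begin{theorem}\label{thm:exact}
Suppose that $\alpha\ge0$, $\phi(0)=0$ and $\phi_i\not\equiv0$ for all $i$.
\begin{enumerate}
\item If $0<p\le2$, then $n_+(\cL)=0$.
\item Suppose that either $p>2$, $\beta<0$ and all bumps have length at least $2R|\beta|^{-1/2}$, or $p\ge8$, $\beta\le0$ and all bumps have the same height. Then
\[
n_+(\cL)=2\nu-m+1,\qquad\text{whereas}\qquad p_c-q_c-\fc=m-1.
\]
\end{enumerate}
\end{theorem}

\begin{rem}
Part (1) shows that Theorem \ref{thm:sum}(1) fails for every $p\le2$. The case $m=2$, $\alpha=0$ is the Dirichlet problem on an interval, as in \cite{CCLM23}, and there all bumps have the same height. Hence, for $p\ge8$ and $\beta\le0$, every Dirichlet wave with $\nu\ge2$ nodal intervals has exactly $2\nu-1$ positive eigenvalues. The Jones--Grillakis bound detects one of them.
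\end{rem}

\begin{rem}
The improvement does not depend on the presence of a degenerate kernel. Take $p>2$, $\beta=-1$, $\alpha>0$, and small nonzero numbers $\sigma_i$ with sum zero. Solve \eqref{SWE} with $\phi_i(0)=\e$ and $\phi_i'(0)=\sigma_i+\alpha\e/m$, and end each edge at a zero, after any positive number of bumps. For small $\e\ne0$ we have $b=0$ and \eqref{V} holds. Both kernel conditions of \cite{CS26} are then satisfied, and $n_+(\cL)$ exceeds $|p_c-q_c-\fc|$ by $2q_c$, which is arbitrarily large. There is also a strict improvement for the cubic equation: Proposition \ref{prop:cubic} gives waves for which \eqref{CSbound} reads $n_+(\cL)\ge0$, while \eqref{chain} gives $n_+(\cL)\ge2$.
\end{rem}

The constant $R$ is not computed, and we do not claim that the exponent $8$ is optimal.

\subsection{The abstract results and earlier work}

Theorem \ref{thm:index} rests on Theorem \ref{thm:morse}, which holds whenever $L_\pm$ are semibounded with compact resolvent and $L_--L_+$ is bounded and nonnegative. It therefore applies equally to other compact graphs and to bounded domains in $\R^d$. The proof identifies the signed count of the real eigenvalues larger than $\la$ with the Morse index $\mu(\la)$.

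Our second abstract result, Theorem \ref{thm:Hadamard}, concerns the families $\cL_t$ of \cite{CS26}, in which the potentials, traces and boundary conditions all vary; the self-adjoint case is treated in \cite{LS20}. Under a nondegeneracy condition, a real eigenvalue $\la_0$ with arbitrary Jordan structure splits as
\[
\la(t)=\la_0+\big(\xi(t-t_0)\big)^{1/k}+o(|t-t_0|^{1/k}),\qquad \det\big(\fm_{t_0}+\xi\,\fm^{(k)}_{\la_0}\big)=0.
\]
Here $\fm_{t_0}$ is the crossing form in $t$, and $\fm_{\la_0}^{(k)}$ is the crossing form of order $k$ in $\la$. At the point $(\la,t)=(0,1)$ of the star graph problem the nondegeneracy condition always holds. This expresses $\fc$ through the eigenvalue branches for every standing wave (Proposition \ref{prop:corner}).

Several ingredients are known. Lower bounds by differences of constrained Morse indices, and the upper bound in \eqref{chain}, belong to Hamiltonian--Krein index theory \cite{Gri88,Gri90,KKS04,KP12}. That theory also covers degenerate zero eigenvalues \cite{CP10,KM14,LZ22}, so we do not regard the removal of the nondegeneracy assumptions from \eqref{CSbound} as new in itself. Signed counts for self-adjoint pencils are developed in \cite{KM14}. Higher-order crossing forms appear in \cite{GPP04} and are applied to an NLS problem in \cite{CM24}. The scaling argument for Theorem \ref{thm:Hadamard} is Lidskii's \cite{Lid66}; see also \cite{MBO97}.

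Variational principles for real eigenvalues are classical when $L_-\ge0$ \cite{VK73,CGNT07}. For indefinite $L_-$, Grillakis \cite{Gri90} related real eigenvalues to the negative cones of $L_+$ and of the nonlocal operator $L_-^{-1}$, and our proof of Theorem \ref{thm:exact}(1) is in that spirit. The elimination of a definite block which produces \eqref{s_intro} is modelled on the treatment of Dirac operators in \cite{DES00}. For a fixed number of widely spaced pulses one can also compute eigenvalues asymptotically, as in \cite{San98}; in Theorem \ref{thm:sum} the constant $R$ is independent of the number of peaks and of the graph. To our knowledge the Morse index formula and Theorems \ref{thm:sum} and \ref{thm:exact} are new.

Section \ref{sec:setup} introduces the crossing forms, and Section \ref{sec:Hadamard} contains the Hadamard-type formulas. The Morse index formula is proved in Section \ref{sec:morse}. Theorems \ref{thm:index}--\ref{thm:exact} are proved in Section \ref{sec:NLS}.

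\section{Set-up and higher-order crossing forms}\label{sec:setup}

Let $\cH$ and $\fH$ be separable complex Hilbert spaces. We write $\Neg$ and $\Pos$ for the numbers of negative and positive squares of a Hermitian form or self-adjoint operator. On $\cH^2$ put $\tau(u,v)=(v,u)$ and $[x,y]=\langle\tau x,y\rangle$. On $\fH^2$ put $\omega(f,g)=\langle f_2,g_1\rangle-\langle f_1,g_2\rangle$, and let $\Omega=\omega\oplus(-\omega)$.

\begin{hypo}\label{hyp:family}
Let $A$ be a closed, densely defined, symmetric operator in $\cH$ with equal, possibly infinite, deficiency indices, and let $\cH_+=\dom A^*$ with the graph norm. For $t$ near $t_0$ we are given
\begin{enumerate}
\item surjections $\tr_t\in\cB(\cH_+,\fH^2)$ with $\langle A^*u,v\rangle-\langle u,A^*v\rangle=\omega(\tr_tu,\tr_tv)$;
\item orthogonal projections $P_t,Q_t$ onto Lagrangian subspaces of $(\fH^2,\omega)$;
\item bounded self-adjoint operators $V_{\pm,t}$ in $\cH$.
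\end{enumerate}
All of these families are differentiable in operator norm at $t_0$.
\end{hypo}

Put $\T_t=\tr_t\oplus\tr_t$ and $\cP_t=P_t\oplus Q_t$, and define
\[
V_t=\begin{pmatrix}0&-V_{-,t}\\V_{+,t}&0\end{pmatrix},\qquad
\cL_t=\begin{pmatrix}0&-A^*\\A^*&0\end{pmatrix}+V_t,\qquad
\dom\cL_t=\{x\in\cH_+^2:\T_tx\in\ran\cP_t\}.
\]
Lagrangian boundary conditions define self-adjoint extensions of $A$ \cite[Chapter 14]{Sch12}, so $\tau\cL_t$ is self-adjoint. As in \cite{CS26}, the crossing form in $t$ at a real eigenvalue $\la_0$ is
\begin{equation}\label{mt}
\fm_{t_0}(x,y)=[\dot V_{t_0}x,y]+\Omega(\dot\cP_{t_0}\T_{t_0}x,\T_{t_0}y)+\Omega(\T_{t_0}x,\dot\T_{t_0}y),\qquad x,y\in\ker(\cL_{t_0}-\la_0).
\end{equation}

For the crossing forms in $\la$, let $\cL$ be any operator in $\cH^2$ such that $\tau\cL$ is self-adjoint. Let $\la_0\in\R$ be an isolated eigenvalue of finite algebraic multiplicity, and put
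\[
Z=\cL-\la_0,\qquad E_k=\ker Z\cap\ran Z^{k-1}\quad(k\ge1).
\]
The operator $\tau Z$ is self-adjoint and Fredholm. Hence $Z$ is symmetric with respect to $[\cdot,\cdot]$, and
\begin{equation}\label{range}
\ran Z=\{h:[h,y]=0\text{ for all }y\in E_1\}.
\end{equation}
For $x=Z^{k-1}\hat x$ and $y=Z^{k-1}\hat y$ in $E_k$ define
\begin{equation}\label{mk}
\fm^{(k)}_{\la_0}(x,y)=-[\hat x,y]=-[x,\hat y].
\end{equation}
The two expressions show that this form is well defined and Hermitian. For $k=1$ it is the form $\fm_{\la_0}$ of \cite{CS26}.

Fix a Jordan basis $x_{i,l}$, $1\le i\le n$, $1\le l\le k_i$, of the root space, with $Zx_{i,1}=0$, $Zx_{i,l+1}=x_{i,l}$ and $k_1\le\dots\le k_n$. Write $x_i=x_{i,1}$, so that $E_k=\spn\{x_i:k_i\ge k\}$.

\begin{lemma}\label{lem:G}
The matrix $G_{ji}=-[x_{i,k_i},x_j]$ is invertible, and $G_{ji}=0$ if $k_j>k_i$. For $k_i,k_j\ge k$, the value $\fm_{\la_0}^{(k)}(x_i,x_j)$ equals $G_{ji}$ if $k_i=k$ and is zero otherwise. The radical of $\fm^{(k)}_{\la_0}$ is $E_{k+1}$.
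\end{lemma}

\begin{proof}
The vectors $x_{i,k_i}$ are linearly independent modulo $\ran Z$, so $G$ is invertible by \eqref{range}. If $k_j>k_i$, then $x_j\in\ran Z^{k_i}$ while $Z^{k_i}x_{i,k_i}=0$, so $G_{ji}=0$. Thus $G$ is block triangular, and its diagonal blocks are invertible. Finally, $\fm_{\la_0}^{(k)}(x_i,x_j)=-[x_{i,k},x_j]$, and $x_{i,k}\in\ran Z$ when $k_i>k$. So the matrix of $\fm^{(k)}_{\la_0}$ is the direct sum of a diagonal block of $G$ and a zero block corresponding to $E_{k+1}$.
\end{proof}

The next lemma is known (cf.\ \cite{GPP04,KM14}); we include the short proof in order to fix signs. By Rellich's theorem \cite[\S VII.3]{Kato}, the eigenvalues near zero of $H(\la)=\tau(\cL-\la)$ are given, for real $\la$ near $\la_0$, by analytic functions $h_1,\dots,h_n$ with analytic orthonormal eigenvectors $y_1,\dots,y_n$. Since $\la_0$ is isolated, we have $h_j=c_jz^{r_j}+O(z^{r_j+1})$ with $c_j\ne0$, where $z=\la-\la_0$.

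\begin{lemma}\label{lem:branches}
The number of indices $j$ with $r_j=k$ and $c_j<0$ is $\Neg\fm^{(k)}_{\la_0}$. The number with $r_j=k$ and $c_j>0$ is $\Pos\fm^{(k)}_{\la_0}$.
\end{lemma}

\begin{proof}
Write $y_j=\sum_{l\ge0}z^ly_{j,l}$. Comparing coefficients in $\tau(Z-z)y_j=h_jy_j$ gives
\[
\tau Zy_{j,l}-\tau y_{j,l-1}=c_j\delta_{l,r_j}\,y_{j,0},\qquad 1\le l\le r_j.
\]
For $k\le r_j$ it follows that $y_{j,0}=Z^{k-1}y_{j,k-1}\in E_k$. Pairing the equation for $l=k$ with $y\in E_k$ gives $\fm_{\la_0}^{(k)}(y_{j,0},y)=c_j\delta_{k,r_j}\langle y_{j,0},y\rangle$. Since the radical of $\fm^{(k)}_{\la_0}$ is $E_{k+1}$, induction on $k$ shows that $\{y_{j,0}:r_j\ge k\}$ is a basis of $E_k$. In this basis $\fm^{(k)}_{\la_0}$ is diagonal with entries $c_j\delta_{k,r_j}$.
\end{proof}

\section{Hadamard formulas for multiple eigenvalues via Lyapunov--Schmidt}\label{sec:Hadamard}

In this section the notation above refers to $\cL=\cL_{t_0}$. For $E_k\ne\{0\}$ put
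\[
\Delta_k(\xi)=\det\Big(\big(\fm_{t_0}+\xi\,\fm^{(k)}_{\la_0}\big)\big|_{E_k}\Big).
\]
The roots of this polynomial do not depend on the basis used to compute it. Roots and eigenvalues are repeated according to algebraic multiplicity.

\begin{theorem}\label{thm:Hadamard}
Assume Hypothesis \ref{hyp:family}, and let $\la_0\in\R$ be an isolated eigenvalue of $\cL_{t_0}$ of finite algebraic multiplicity.
\begin{enumerate}
\item If $\Delta_k\not\equiv0$, then each nonzero root $\xi$ of $\Delta_k$ gives rise to $k$ eigenvalues of $\cL_t$ of the form
\begin{equation}\label{Puiseux}
\la(t)=\la_0+\big(\xi(t-t_0)\big)^{1/k}+o(|t-t_0|^{1/k}),\qquad t\to t_0,
\end{equation}
one for each value of the $k$th root.
\item If $\fm_{t_0}$ is nondegenerate on each $E_k$, then these are all the eigenvalues of $\cL_t$ near $\la_0$.
\item If $\la_0$ is semisimple, then with no condition on $\fm_{t_0}$ the eigenvalues near $\la_0$ are given by \eqref{Puiseux} with $k=1$, where $\xi$ runs over all roots of $\Delta_1$.
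\end{enumerate}
\end{theorem}

For a simple eigenvalue this is the formula $\la'(t_0)=-\fm_{t_0}/\fm_{\la_0}$ of \cite{CS26}. For a single Jordan block of size $k$ with $\fm_{t_0}\neq0$, it gives the first nonzero term $-(\fm^{(k)}_{\la_0}/\fm_{t_0})(\la-\la_0)^k$ of $t(\la)-t_0$, where $t(\la)$ is the curve in \cite[Theorem 4.2]{CS26}.

\begin{proof}
\textbf{Step 1.} We fix the domain by a variant of the construction in \cite[\S4.2]{CS26}. Define
\[
B_t=(I-\cP_{t_0})(I-\cP_t)\T_t:\cH_+^2\to\ker\cP_{t_0}.
\]
If $\|\cP_t-\cP_{t_0}\|<1$, then $I-\cP_{t_0}$ is injective on $\ker\cP_t$, and so $\ker B_t=\dom\cL_t$. The operator $B_{t_0}$ is surjective; let $C$ be a bounded right inverse. For $t$ near $t_0$, the operator $W_t=I-C(B_tC)^{-1}B_t$ is the projection onto $\dom\cL_t$ along $\ran C$. It therefore maps $\dom\cL_{t_0}$ isomorphically onto $\dom\cL_t$, and it is differentiable at $t_0$. With $s=t-t_0$ we obtain
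\begin{equation}\label{F}
F(z,s)\coloneqq(\cL_t-\la_0-z)W_t=Z-z+sF_1+o(s),\qquad (z,s)\to(0,0),
\end{equation}
in $\cB(\dom\cL_{t_0},\cH^2)$, for some operator $F_1$ in this space. We claim that
\begin{equation}\label{F1}
[F_1x,y]=\fm_{t_0}(x,y),\qquad x,y\in E_1.
\end{equation}
Put $g_t=\T_tW_tx$. Green's identity and $Zy=0$ give
\[
[F(0,s)x,y]=[(V_t-V_{t_0})W_tx,y]+\Omega(g_t,\T_ty).
\]
Since $g_t=\cP_tg_t$, we have $\dot g_{t_0}=\dot\cP_{t_0}\T_{t_0}x+\cP_{t_0}\dot g_{t_0}$. The last term is $\Omega$-orthogonal to $\T_{t_0}y$, because $\ran\cP_{t_0}$ is Lagrangian. Differentiation at $t_0$ now yields \eqref{F1}.

\textbf{Step 2.} We reduce to a matrix. Put $x_i(z)=\sum_{l=1}^{k_i}z^{l-1}x_{i,l}$. By \eqref{F},
\begin{equation}\label{Fx}
F(z,s)x_i(z)=-z^{k_i}x_{i,k_i}+sF_1x_i+o(s).
\end{equation}
Let $X$ be a closed complement of $E_1$ in $\dom\cL_{t_0}$, and let $\Pi$ be a bounded projection onto $\ran Z$. For small $z$, identify $\C^n\oplus X$ with $\dom\cL_{t_0}$ by $(a,w)\mapsto\sum_ia_ix_i(z)+w$. Using \eqref{range}, identify $\cH^2$ with $\C^n\oplus\ran Z$ by $h\mapsto(([h,x_j])_j,\Pi h)$.

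In these coordinates $F$ is a $2\times2$ block operator, holomorphic in $z$. Near $(0,0)$ the block $F_{22}$ has a uniformly bounded inverse, and $F_{12}=o(1)$. By \eqref{Fx}, the $i$th column of $F_{21}$ is $O(|z|^{k_i}+|s|)$. Hence the matrix $M=F_{11}-F_{12}F_{22}^{-1}F_{21}$ satisfies
\begin{equation}\label{M}
M_{ji}(z,s)=z^{k_i}G_{ji}+s\,\fm_{t_0}(x_i,x_j)+o(|z|^{k_i}+|s|).
\end{equation}
Multiplication by invertible holomorphic operator functions preserves algebraic multiplicities \cite{GS71}. So the eigenvalues $\la_0+z$ of $\cL_t$ near $\la_0$ correspond, with multiplicity, to the zeros of $\det M(\cdot,s)$.

\textbf{Step 3.} Fix $k$, choose $\theta$ with $\theta^k=s$, and put $z=\theta\zeta$. Divide the $i$th column of $M$ by $\theta^{\min(k_i,k)}$. As $s\to0$, the $(j,i)$ entry converges, locally uniformly in $\zeta$, to
\[
\zeta^{k_i}G_{ji}\quad(k_i<k),\qquad \zeta^kG_{ji}+\fm_{t_0}(x_i,x_j)\quad(k_i=k),\qquad \fm_{t_0}(x_i,x_j)\quad(k_i>k).
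\]
By Lemma \ref{lem:G} the limit matrix is block triangular, and its determinant is $c\,\zeta^{N}\Delta_k(\zeta^k)$, where $c\ne0$ and $N=\sum_{k_i<k}k_i$. Hurwitz's theorem gives (1).

By \eqref{M}, $\det M(\cdot,0)$ has a zero of order $\sum_ik_i$ at the origin, so exactly this many eigenvalues lie near $\la_0$. In case (2), $\Delta_k(0)\neq0$ and $\Delta_k$ has degree $\dim E_k-\dim E_{k+1}=\#\{i:k_i=k\}$. Thus (1) accounts for all of them. In case (3) we have $k=1$ and $N=0$, and $\Delta_1$ has degree $n$, so Hurwitz's theorem again accounts for all of them.
\end{proof}

\begin{rem}\label{rem:forms}
Steps 2 and 3 use only \eqref{range}, \eqref{F} and \eqref{F1}. They apply without change if the two blocks of $\cL_t$ are defined by closed semibounded forms on a fixed domain $\cQ$, differentiable at $t_0$ in $\cB(\cQ,\cQ^*)$. One takes $F(z,s)=\cL_t-\la_0-z$ as a map from $\cQ^2$ to $(\cQ^*)^2$, and $\fm_{t_0}$ is the derivative of the form of $\tau\cL_t$.
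\end{rem}

\section{A Morse index formula for real eigenvalues}\label{sec:morse}

\begin{hypo}\label{hyp:order}
The operators $L_\pm$ are self-adjoint in $\cH$, bounded below, and have compact resolvent and a common domain $\cD$. The operator $U=\frac12(L_--L_+)$ is bounded and nonnegative.
\end{hypo}

Define $\cL$ by \eqref{cL}. It is a bounded perturbation of a skew-adjoint operator with compact resolvent, so its spectrum is discrete. Put $L=\frac12(L_++L_-)$ and, for $\la>0$,
\begin{equation}\label{s_def}
\fs_\la[g]=\|(U+\la)^{-1/2}Lg\|^2+\langle(\la-U)g,g\rangle,\quad g\in\cD,\qquad \mu(\la)=\Neg\fs_\la.
\end{equation}
This form is closed and bounded below. The associated operator $S(\la)=L(U+\la)^{-1}L+\la-U$ has compact resolvent and is positive definite for $\la>\|U\|$.

Let $\fl_\pm$ be the forms of $L_\pm$, with common domain $\cQ$. The form of $H(\la)=\tau(\cL-\la)$ is
\[
\fh_\la[u,v]=\fl_+[u]-\fl_-[v]-2\la\re\langle u,v\rangle.
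\]
Suppose that $u,v\in\cQ$ and $g=u-v\in\cD$, and put $f=u+v$. Then $2\fh_\la[u,v]=2\re\langle f,Lg\rangle-\langle(U+\la)f,f\rangle+\langle(\la-U)g,g\rangle$. Completing the square gives
\begin{equation}\label{square}
\fs_\la[g]=2\fh_\la[u,v]+\big\|(U+\la)^{-1/2}\big(Lg-(U+\la)f\big)\big\|^2.
\end{equation}
Finally, we define the corner term by means of the forms \eqref{mk} at $\la_0=0$:
\begin{equation}\label{c_def}
\fc=\dim\ker L_--\sum_{k\ge1}\Neg\fm_0^{(k)}.
\end{equation}
The sum is at most $\dim\ker\cL$, so $\fc\ge-\dim\ker L_+$.

\begin{theorem}\label{thm:morse}
Assume Hypothesis \ref{hyp:order}.
\begin{enumerate}
\item The eigenvalues of $\cL$ with positive real part have total algebraic multiplicity at most $\Neg L_++\Neg L_-$.
\item For $\la>0$ we have $\dim\ker(\cL-\la)=\dim\ker S(\la)$. The function $\mu$ is locally constant away from the eigenvalues of $\cL$, and at an eigenvalue $\la_0>0$
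\begin{equation}\label{jump}
\mu(\la_0-)-\mu(\la_0+)=\sum_{k\ \mathrm{odd}}\big(\Pos\fm_{\la_0}^{(k)}-\Neg\fm^{(k)}_{\la_0}\big).
\end{equation}
\item $\mu(0+)=\Neg L_+-\Neg L_--\fc$.
\item $n_+(\cL)\ge\Var\mu\ge2\mu^*-\mu(0+)$. The first inequality is an equality if all positive eigenvalues are algebraically simple.
\end{enumerate}
\end{theorem}

The proof uses the spectral flow along paths of bounded self-adjoint perturbations of $H(0)$ with invertible endpoints \cite[\S4]{RS95}. This is the net number of eigenvalues which cross zero upwards. It is additive under concatenation and invariant under homotopy. Since the space of perturbations is convex, it depends only on the endpoints. If the derivative of the path is positive definite on every kernel met along the way, then the spectral flow is the sum of the dimensions of these kernels.

\begin{proof}
(1) This is the usual energy argument. Let $Y$ be a finite sum of root spaces for eigenvalues with positive real part, and let $\cE=\diag(L_+,L_-)$. The quantity $\langle\cE x,x\rangle$ is conserved by the flow $e^{s\cL}$ on $Y$, and the flow tends to zero as $s\to-\infty$. So this quantity vanishes on $Y$. If $\dim Y>\Neg\cE$, then some nonzero $x\in Y$ is orthogonal to the negative spectral subspace of $\cE$. Then $\cE x=0$ and hence $\cL x=0$, which is impossible.

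(2) The unitary map $(u,v)\mapsto2^{-1/2}(u+v,u-v)$ transforms $H(\la)$ into $\widetilde H(\la,0)$, where
\[
\widetilde H(\la,r)=\begin{pmatrix}-U-\la&L\\L&\la-U+r\end{pmatrix}.
\]
The kernel of $\widetilde H(\la,r)$ consists of the pairs $((U+\la)^{-1}Lg,g)$ with $g\in\ker(S(\la)+r)$. This proves the first assertion. It also shows that $\widetilde H(\la,r)$ is invertible when $\la>0$ and $\la+r>\|U\|$.

Fix $\la_\infty>\|U\|$. For an invertible perturbation $H$ of $H(0)$, let $\iota(H)$ be the spectral flow from $H$ to $H(\la_\infty)$. We claim that
\begin{equation}\label{iota}
\iota(H(\la))=\mu(\la)\qquad\text{if $\la>0$ is not an eigenvalue of $\cL$}.
\end{equation}
To see this, first increase $r$ from $0$ to $\la_\infty$ in $\widetilde H(\la,r)$. On each kernel the $r$-derivative is the positive definite form $\|g\|^2$, so the spectral flow is $\sum_{r>0}\dim\ker(S(\la)+r)=\mu(\la)$. Next move $\la$ to $\la_\infty$, and then decrease $r$ to $0$. The operators on these last two segments are invertible, which proves \eqref{iota}.

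It follows that $\mu$ is locally constant away from the eigenvalues. Moreover, for $\la\neq\la_0$ near an eigenvalue $\la_0$, the number $\mu(\la)$ differs by a constant from $\#\{j:h_j(\la)<0\}$. Lemma \ref{lem:branches} now gives \eqref{jump}.

(3) Let $H_r=\diag(L_++r,-L_--r)$. Choose $\e>0$ smaller than the modulus of every nonzero eigenvalue of $L_\pm$, and choose $r_1>\e$ with $L_\pm+r_1>0$. The spectral flow from $H_\e$ to $H_{r_1}$ is $\Neg L_+-\Neg L_-$. The operator $H_{r_1}-\la\tau$ is invertible for all real $\la$, since a vector $(u,v)$ in its kernel satisfies
\[
\langle(L_++r_1)u,u\rangle+\langle(L_-+r_1)v,v\rangle=0.
\]
The operator $H_r-\la_\infty\tau$ is invertible for all real $r$, by (2) applied to the pair $L_\pm+r$, which has the same $U$. Hence $\iota(H_\e)=\Neg L_+-\Neg L_-$.

For small $\e,\la>0$, both $H_\e$ and $H(\la)$ are close to $H(0)$. The zero eigenvalue of $H(0)$ produces $\dim\ker L_-$ negative eigenvalues of $H_\e$. By Lemma \ref{lem:branches}, it produces $\sum_k\Neg\fm_0^{(k)}$ negative eigenvalues of $H(\la)$. Therefore $\iota(H(\la))=\iota(H_\e)-\fc$, and (3) follows from \eqref{iota}.

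(4) The modulus of \eqref{jump} is at most $\dim\ker(\cL-\la_0)$, and it equals $1$ at an algebraically simple eigenvalue. This proves the first inequality and the case of equality. The function $\mu$ is lower semicontinuous, so it attains its maximum on an open interval. It rises from $\mu(0+)$ to $\mu^*$ and later falls to $0$, which proves the second inequality.
\end{proof}

Our first test function gives a quantitative Vakhitov--Kolokolov criterion. In contrast to \cite[Remark 1.5]{CS26}, the Morse indices of $L_\pm$ are arbitrary.

\begin{cor}\label{cor:VK}
Suppose that $L_-v=0$ and $L_+\psi=-v$, and put $D=\langle L_+\psi,\psi\rangle$. Then
\begin{equation}\label{VKtest}
\fs_\la[v+\la\psi]=-2\la^2D+\la^4\|(U+\la)^{-1/2}\psi\|^2\le-2\la^2D+\la^3\|\psi\|^2.
\end{equation}
If $D>0$, then $\mu(\la)\ge1$ for $0<\la<2D/\|\psi\|^2$, and $\cL$ has a real eigenvalue $\la\ge2D/\|\psi\|^2$.
\end{cor}

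\begin{proof}
Apply \eqref{square} to the pair $(\la\psi,-v)$. We have $\fh_\la[\la\psi,-v]=-\la^2D$. Since $Lv=-Uv$ and $L\psi=U\psi-v$, we also have $Lg-(U+\la)f=-\la^2\psi$. This proves \eqref{VKtest}. The last assertion holds because $\mu$ vanishes for large $\la$ and changes only at eigenvalues.
\end{proof}

The computation \eqref{VKtest} does not use compactness of the resolvent, and we shall also apply it on the real line.

\section{Application: real eigenvalues of NLS standing waves on compact star graphs}\label{sec:NLS}

We return to \eqref{SWE}--\eqref{cL}, where Hypothesis \ref{hyp:order} holds. The space $\cQ$ consists of the edgewise $H^1$ functions which are continuous at the central vertex and vanish at the free vertices, and
\[
\fl_\pm[u]=\int_\cG\big(|u'|^2+V_\pm|u|^2\big)dx+\alpha|u(0)|^2.
\]
Let $L_\pm^D=\bigoplus_iL_{\pm,i}^D$ be the operators with a Dirichlet condition at the central vertex. Their form domain $\cQ_0$ has codimension one in $\cQ$.

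Call an edge \emph{active} if $\phi_i\not\equiv0$. On an active edge $E=\phi_i'(\ell_i)^2$ is positive, and
\begin{equation}\label{energy}
\phi'^2=E-\beta\phi^2-\frac{|\phi|^{2p+2}}{p+1}.
\end{equation}
The right-hand side is strictly concave in $\phi^2$, so it has exactly one positive root, and this root is simple. Hence $\phi_i$ extends to an antiperiodic function with simple zeros. Between consecutive zeros it has exactly one critical point, about which it is symmetric. In particular, bumps of the same height are congruent, and all bumps on an edge have the same height. We shall use the pointwise identities
\begin{equation}\label{ids}
L_-\phi=0,\qquad L_+\phi'=0,\qquad L_+(x\phi'+\phi/p)=2\beta\phi.
\end{equation}

\subsection{Conjugate points and the corner term}

Let $\kappa_i$ be the number of peaks on the $i$th edge, let $\kappa=\sum_i\kappa_i$, and put $\bar p=p_c+\dim\ker L_+$.

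\begin{lemma}\label{lem:Sturm}
The following assertions hold.
\begin{enumerate}
\item $p_c=\Neg L_+$ and $q_c=\Neg L_-$.
\item $\bar p-q_c\le m+1$. If $\beta\le0$, then $\bar p\le\kappa+1$.
\item If \eqref{V} holds, then $\bar p\le\kappa$.
\item If $\phi(0)\ne0$, then $q_c=\nu$. If $\phi(0)=0$ and all edges are active, then $q_c=\nu-m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The eigenvalues of $L_\pm(t)$ are continuous in $t$ and positive for small $t$. By the min-max principle they are nonincreasing. Suppose that the $j$th eigenvalue took the same value at $t_1<t_2$. Then some combination of the first $j$ eigenfunctions on $\cG_{t_1}$, extended by zero, would be an eigenfunction on $\cG_{t_2}$. It would vanish near every free vertex, which is impossible. So the eigenvalues are strictly decreasing, and (1) follows.

(2) On an active edge, the number of nonpositive eigenvalues of $L_{+,i}^D$ equals the number of zeros in $[0,\ell_i)$ of a nontrivial solution of $L_+w=0$ with $w(\ell_i)=0$. The solution $\phi_i'$ is independent of $w$, so Sturm's separation theorem bounds this number by $\kappa_i$. On the other hand, $\Neg L_{-,i}^D$ is the number of interior zeros of $\phi_i$, which is at least $\kappa_i-1$. On an inactive edge $L_{+,i}^D=L_{-,i}^D$. This operator has kernel of dimension at most one, and it is positive if $\beta\le0$. Both claims follow by summing over the edges, since $\cQ_0$ has codimension one in $\cQ$.

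(3) By \eqref{V}, $\fl_+[u]$ is bounded below by the sum of the forms
\[
\int_0^{\ell_i}\big(|u_i'|^2+V_+|u_i|^2\big)dx+\frac{\phi_i''(0)}{\phi_i'(0)}|u_i(0)|^2,\qquad u_i\in H^1(0,\ell_i).
\]
Since $\phi_i''(\ell_i)=0$, the function $\phi_i'$ is an eigenfunction of the $i$th form with eigenvalue zero. It has $\kappa_i$ interior zeros, so zero is the $(\kappa_i+1)$th eigenvalue. Imposing $u_i(\ell_i)=0$ strictly increases every eigenvalue, and leaves at most $\kappa_i$ nonpositive ones.

(4) If $\phi(0)\ne0$, then $\cQ=\cQ_0\dotplus\C\phi$ and $\phi\in\ker L_-$, so $q_c=\Neg L_-^D=\nu$. In the second case $\Neg L_-^D=\nu-m$ and $\dim\ker L_-^D=m$, while
\begin{equation}\label{kerL-}
\ker L_-=\Big\{(a_i\phi_i)_i:\sum_ia_i\phi_i'(0)=0\Big\}
\end{equation}
has dimension $m-1$. The min-max principle gives $q_c\le\nu-m+1$ and $q_c+m-1\ge\nu$.
\end{proof}

On a single bump $I$, the argument for (2) shows that $L_{+,I}$ has at most one nonpositive eigenvalue. Since $\langle L_{+,I}\phi,\phi\rangle<0$, this operator is invertible and has exactly one negative eigenvalue.

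We next interpret $\fc$. At $\la_0=0$ the operator $\cL$ anticommutes with $\diag(I,-I)$. Hence $E_k=E_k^+\oplus E_k^-$, where $E_k^+\subset\ker L_+\oplus\{0\}$ and $E_k^-\subset\{0\}\oplus\ker L_-$. For $t>1$ we continue $\phi$ to $\cG_t$ by means of \eqref{SWE}.

\begin{prop}\label{prop:corner}
For every standing wave, the eigenvalues near zero of the problem on $\cG_t$ are given as $t\to1$ by \eqref{Puiseux}, with $\la_0=0$, $t_0=1$ and
\begin{equation}\label{mt_star}
\fm_{t_0}(x,x)=\sum_{i=1}^m\ell_i\big(|v_i'(\ell_i)|^2-|u_i'(\ell_i)|^2\big),\qquad x=(u,v)\in\ker\cL.
\end{equation}
For odd $k$ the roots of $\Delta_k$ are purely imaginary. For even $k$ we have $\Delta_k=\Delta_k^+\Delta_k^-$, where the factors are the determinants on $E_k^\pm$ and have real roots. Moreover,
\begin{equation}\label{c_curves}
\fc=\sum_{k\ \mathrm{even}}\big(\#\{\text{negative roots of }\Delta_k^-\}-\#\{\text{negative roots of }\Delta_k^+\}\big).
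\end{equation}
\end{prop}

\begin{proof}
After rescaling $\cG_t$ to $\cG$, the operators $t^2L_\pm(t)$ have the forms
\[
\int_\cG\big(|u'|^2+t^2V_\pm(tx)|u|^2\big)dx+t\alpha|u(0)|^2,\qquad u\in\cQ.
\]
The potentials are edgewise $W^{1,1}$ for every $p>0$. So these forms are differentiable in $\cB(\cQ,\cQ^*)$, and Remark \ref{rem:forms} applies. The factor $t^2$ does not affect \eqref{Puiseux} when $\la_0=0$. If $u''=V_\pm u$, then
\[
(2V_\pm+xV_\pm')|u|^2=\big(xV_\pm|u|^2-x|u'|^2+\re(u'\bar u)\big)'.
\]
By \eqref{vertex}, the derivative of the form at $t=1$ therefore equals $-\sum_i\ell_i|u_i'(\ell_i)|^2$ on $\ker L_\pm$. This proves \eqref{mt_star}. Thus $\fm_{t_0}=\diag(-B_+,B_-)$ on $E_k^+\oplus E_k^-$ with $B_\pm>0$, and the condition in Theorem \ref{thm:Hadamard}(2) holds.

Put $d_k=\dim E_k^--\dim E_{k+1}^-$, so that $\fc=\sum_k(d_k-\Neg\fm_0^{(k)})$. For odd $k$, the form $\fm_0^{(k)}$ vanishes on each of $E_k^\pm$. It is nondegenerate modulo $E_{k+1}$, so $\Neg\fm_0^{(k)}=d_k$. If $C$ is its off-diagonal block, then the roots of $\Delta_k$ satisfy $\det(B_-+\xi^2C^*B_+^{-1}C)=0$, and hence $\xi^2<0$.

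For even $k$, the spaces $E_k^\pm$ are orthogonal with respect to $\fm_0^{(k)}$. This gives the factorisation, and
\[
d_k-\Neg\fm_0^{(k)}=\Pos\big(\fm_0^{(k)}|_{E_k^-}\big)-\Neg\big(\fm_0^{(k)}|_{E_k^+}\big).
\]
Since $B_\pm>0$, the roots are real, and the two terms on the right count the negative roots of $\Delta_k^-$ and $\Delta_k^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Theorem \ref{thm:morse} and Lemma \ref{lem:Sturm} give
\begin{equation}\label{mu0_upper}
0\le\mu(0+)=p_c-q_c-\fc\le\bar p-q_c\le m+1,
\end{equation}
as well as \eqref{chain} and the case of equality. It remains to compare the two definitions of $\fc$. Suppose that $\ker L_+=\{0\}$ and $\ker L_-=\spn\{\phi\}$. Then $E_1=E_2$ is spanned by $x=(0,\phi)=\cL(L_+^{-1}\phi,0)$, and $\fm_0^{(2)}(x,x)=-\langle L_+^{-1}\phi,\phi\rangle$. By Proposition \ref{prop:corner}, the curve $t(\la)$ satisfies
\begin{equation}\label{concavity}
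t''(0)=\frac{2\langle L_+^{-1}\phi,\phi\rangle}{\sum_i\ell_i\phi_i'(\ell_i)^2},
\end{equation}
as was found for an interval in \cite{CCLM23}. Hence \eqref{c_def} gives $\fc=1$ if $t''(0)<0$, and $\fc=0$ if $t''(0)>0$.
\end{proof}

\subsection{Localised test functions}

The scaling $\phi\mapsto c^{1/p}\phi(c\,\cdot)$ multiplies $\beta$, $U$ and $L$ by $c^2$. It preserves the sign of $\fs_\la$, provided that $\la$ is also multiplied by $c^2$. We use it to normalise the wave in the next two lemmas.

\begin{lemma}\label{lem:soliton}
Let $p>2$. There are $R,\la_*>0$, depending only on $p$, with the following property. Suppose that $\beta<0$, and that a peak $x_0$ lies at distance at least $R|\beta|^{-1/2}$ from the central vertex and from the zeros of $\phi$. Then $\fs_{\la_*|\beta|}[g]<0$ for some smooth $g$ supported in $\{|x-x_0|<R|\beta|^{-1/2}\}$.
\end{lemma}

\begin{proof}
We may take $\beta=-1$. On the real line consider the soliton $\varphi(x)=(p+1)^{1/(2p)}\sech^{1/p}(px)$, and put $\psi=\frac12(x\varphi'+\varphi/p)$. By \eqref{ids}, the corresponding operators satisfy $L_+\psi=-\varphi$, and
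\[
\langle L_+\psi,\psi\rangle=\frac{p-2}{4p}\|\varphi\|^2>0.
\]
By \eqref{VKtest} and the density of $C_c^\infty(\R)$ in $H^2(\R)$, there are $\la_*,R_0>0$ and $g\in C_c^\infty(-R_0,R_0)$ such that $\fs_{\la_*}[g]<0$. By continuous dependence, there is $a_1>\varphi(0)$ such that this inequality persists when $\varphi$ is replaced by the solution of \eqref{SWE} with initial data $(a,0)$, for any $\varphi(0)<a\le a_1$.

Since $E>0$ in \eqref{energy}, every peak of $\phi$ has height $a>\varphi(0)$. Its distance to the next zero in the direction of the free vertex is
\[
h(a)=\int_0^1\Big(\frac{a^{2p}}{p+1}(1-\rho^{2p+2})-(1-\rho^2)\Big)^{-1/2}d\rho,
\]
which is finite and strictly decreasing in $a$. We may therefore take $R=\max\{R_0,h(a_1)\}$ and translate $g$ to $x_0$.
\end{proof}

For large powers no condition on the length of the bump is needed.

\begin{lemma}\label{lem:cube}
Let $p\ge8$ and $\beta\le0$. Let $I$ be a bump, and let $g$ equal $|\phi|^3$ on $I$ and zero elsewhere. Then $g\in\cD$, and $\fs_\la[g]<0$ for some $\la>0$ which depends only on $p$, $\beta$ and the height of the bump.
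\end{lemma}

\begin{proof}
Both $g$ and $g'$ vanish at the ends of $I$, so $g\in\cD$. Rescale so that $\max_I|\phi|^{2p}=p+1$. Put $\rho=|\phi|/\max_I|\phi|$ and $\gamma=-\beta\ge0$. By \eqref{energy} we have $\eta\coloneqq1-\gamma>0$, and
\[
\rho'^2=\eta+\gamma\rho^2-\rho^{2p+2},\qquad \rho''=\gamma\rho-(p+1)\rho^{2p+1}.
\]
Moreover, $U=p(p+1)\rho^{2p}$ and $L=-\partial_{xx}+\gamma-(p+1)^2\rho^{2p}$. We may take $g=\rho^3$, and then
\[
-Lg=(6\eta\rho+8\gamma\rho^3)+(p^2-p-8)\rho^{2p+3}.
\]
Define
\[
I_j=\int_I\rho^j\,dx,\qquad J=5\eta I_4+6\gamma I_6,\qquad N=\int_I(3\eta\rho+4\gamma\rho^3)^2dx.
\]
Integrating $(\rho^6)''=30\eta\rho^4+36\gamma\rho^6-6(p+6)\rho^{2p+6}$ over $I$ gives $(p+6)I_{2p+6}=J$. The inequality $(y_1+y_2)^2/(\la+U)\le y_1^2/\la+y_2^2/U$ now yields
\begin{align*}
\fs_\la[g]&\le\frac{4N}{\la}+\la I_6+\Big(\frac{(p^2-p-8)^2}{p(p+1)}-p(p+1)\Big)I_{2p+6}\\
&=\frac{4N}{\la}+\la I_6-4c_pJ,\qquad c_p=\frac{p+4}{p+6}\cdot\frac{p^2-4}{p(p+1)}.
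\end{align*}
Both factors of $c_p$ increase with $p$, so $c_p\ge c_8=5/7$. With $\la=2\sqrt{N/I_6}$ we obtain
\begin{equation}\label{cube_est}
\fs_\la[g]\le4\big(\sqrt{NI_6}-\tfrac57J\big).
\end{equation}

To estimate $NI_6$ we use a known moment inequality for log-concave functions (see \cite{FMW16}), whose proof is short. We have $(\log\rho)''=-(\eta+p\rho^{2p+2})/\rho^2<0$. Extend $\rho$ by zero. Then $(j,x)\mapsto\rho(x/j)^j$ is log-concave on $(0,\infty)\times\R$, and its integral in $x$ is $jI_j$. Marginals of log-concave functions are log-concave \cite{Pre73}, so $(2I_2)(6I_6)\le(4I_4)^2$. Consequently
\[
NI_6=9\eta^2I_2I_6+24\eta\gamma I_4I_6+16\gamma^2I_6^2\le12\eta^2I_4^2+24\eta\gamma I_4I_6+16\gamma^2I_6^2\le\tfrac12J^2.
\]
Since $\frac12<\frac{25}{49}$, the right-hand side of \eqref{cube_est} is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
By \eqref{chain} and \eqref{mu0_upper},
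\begin{equation}\label{master}
n_+(\cL)\ge2\mu^*-(\bar p-q_c)\ge2\mu^*-m-1.
\end{equation}
Functions whose supports have disjoint interiors are orthogonal with respect to $\fs_\la$.

(1) Lemma \ref{lem:soliton} gives $\kappa-b$ negative directions for $\fs_{\la_*|\beta|}$. Their supports are disjoint, because any two peaks on an edge are separated by a zero. By Lemma \ref{lem:Sturm}(2), $\mu^*\ge\kappa-b\ge\bar p-1-b$. Now \eqref{master} gives $n_+(\cL)\ge\bar p+q_c-2-2b$, and \eqref{sumbound} follows.

If $b=0$ and \eqref{V} holds, then $\mu^*\ge\kappa\ge\bar p$ by Lemma \ref{lem:Sturm}(3). Hence
\begin{equation}\label{squeeze}
p_c+q_c\ge n_+(\cL)\ge2\kappa-(p_c-q_c-\fc)\ge2\bar p-(\bar p-q_c)\ge p_c+q_c.
\end{equation}
Equality holds throughout. So $n_+(\cL)=p_c+q_c$, $p_c=\bar p=\kappa$ and $\fc=0$.

(2) The bumps on one edge have the same height, so Lemma \ref{lem:cube} gives $\mu^*\ge\nu_i$ for every $i$. Apply \eqref{master}.

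(3) Put $\psi=-(L_{+,I})^{-1}\phi$ and $g_0=\phi+\la\psi$ on $I$. By \eqref{VKtest}, we may fix $\la>0$ such that the integral over $I$ in \eqref{s_intro}, with $g=g_0$, equals $-c<0$. The function $g_0$ vanishes at the ends of $I$ and is symmetric about the midpoint. Its antiperiodic extension therefore lies in $H^2_{\rm loc}$. Restrict this extension to $K$ consecutive bumps, and multiply it by fixed smooth cut-off functions on the first and last of them. The resulting $g\in\cD$ satisfies $\fs_\la[g]\le C-(K-2)c$, with $C$ independent of $K$. Fix $K$ so that this is negative. Then $\mu^*\ge\lfloor\nu_i/K\rfloor$, and \eqref{master} applies.
\end{proof}

\subsection{Waves vanishing at the central vertex}

For $p\le2$ we need the following inequality, in which no boundary condition is imposed.

\begin{lemma}\label{lem:subcritical}
Let $0<p\le2$ and let $I$ be a bump. If $u\in H^1(I)$ and $\int_Iu\phi\,dx=0$, then
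\[
\int_I\big(|u'|^2+V_+|u|^2\big)dx\ge0,
\]
with equality only if $u$ is a multiple of $\phi'$.
\end{lemma}

\begin{proof}
We may assume that $I=(0,T)$ and $\phi>0$ on $I$. Denote the form by $\fl_I$; it is the form of the Neumann realisation of $L_+$. The function $\phi'$ is a Neumann eigenfunction with eigenvalue zero, and it has exactly one zero. So $\fl_I$ has exactly one negative square, and its radical is $\C\phi'$.

Now vary $\beta$, keeping $\phi(0)=0$ and $\phi'(0)=\sqrt E$ fixed. Let $T(\beta)$ be the first positive zero, and put $\chi=\partial_\beta\phi$. Then $L_+\chi=\phi$ and $\chi'(0)=0$. Differentiating $\phi'(T(\beta))=-\sqrt E$ and using $\phi''(T)=0$ gives $\chi'(T)=0$. Hence
\[
\fl_I(u,\chi)=\int_Iu\phi\,dx,\qquad \fl_I[\chi]=\frac12\frac{d}{d\beta}\int_0^{T(\beta)}\phi^2dx.
\]
By \eqref{energy}, the height $a$ of the bump satisfies $\beta=Ea^{-2}-a^{2p}/(p+1)$, so $d\beta/da<0$. The substitution $\phi=a\rho$ gives
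\[
\int_0^T\phi^2dx=2\int_0^1\Big(Ea^{-6}(1-\rho^2)+\frac{a^{2p-4}}{p+1}(\rho^2-\rho^{2p+2})\Big)^{-1/2}\rho^2\,d\rho.
\]
For $p\le2$ this has a positive derivative in $a$. Thus $\fl_I[\chi]<0$. The functions $u$ in the statement form the $\fl_I$-orthogonal complement of $\chi$, so $\fl_I$ is nonnegative on them. Any such $u$ with $\fl_I[u]=0$ lies in the radical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(1) The bumps cover $\cG$ up to finitely many points. Let $L_-^0$ be the direct sum of the Dirichlet realisations of $L_-$ on the bumps. It is nonnegative, and its kernel is spanned by the restrictions of $\phi$ to the bumps. Given $\la>0$ and $0\ne g\in\cD$, put
\[
v=-\la(L_-^0+\la)^{-1}g,\qquad u=g+v.
\]
Then $u,v\in\cQ$ and $L_-^0v=-\la u$. In particular, $u$ is orthogonal to $\phi$ on each bump. Lemma \ref{lem:subcritical} and $\alpha\ge0$ give $\fl_+[u]\ge0$. Also $-\la\langle u,v\rangle=\fl_-[v]\ge0$, so \eqref{square} yields
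\[
\fs_\la[g]\ge2\fh_\la[u,v]=2\fl_+[u]+2\fl_-[v]\ge2\fl_-[v].
\]
This is positive unless $v\in\ker L_-^0$. In that case $u=0$ and $g=-v$, so $L_-g=0$ and $Lg=-Ug$. Then
\[
\fs_\la[g]=\la^2\int_\cG\frac{|g|^2}{U+\la}\,dx>0.
\]
Thus $S(\la)$ has trivial kernel for every $\la>0$, and Theorem \ref{thm:morse}(2) gives $n_+(\cL)=0$.

(2) Condition \eqref{V} holds, because $\phi_i'(0)\neq0$ and $\phi_i''(0)=0$. Also $\kappa=\nu$. Lemma \ref{lem:soliton} in the first case, and Lemma \ref{lem:cube} in the second, give $\mu^*\ge\kappa$. Hence \eqref{squeeze} holds, and so $p_c=\nu$, $\fc=0$ and $n_+(\cL)=p_c+q_c$. Finally, $q_c=\nu-m+1$ by Lemma \ref{lem:Sturm}(4).
\end{proof}

\subsection{A cubic example}

\begin{prop}\label{prop:cubic}
For $p=1$, $\beta=0$, $m=3$ and suitable $\alpha$ and $\ell_i$, there are standing waves which satisfy all the assumptions for \eqref{CSbound} and have $p_c-q_c-\fc=0$, but $\mu^*\ge1$. In particular, $n_+(\cL)\ge2$.
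\end{prop}

\begin{proof}
Let $(\sigma_1,\sigma_2,\sigma_3)=(-1,-4,5)$. Consider first the wave with $\phi_i(0)=0$, $\phi_i'(0)=\sigma_i$ and one bump on each edge. It satisfies \eqref{vertex} for every $\alpha$. The operator $L_+^D$ is invertible and has three negative eigenvalues. By \eqref{ids}, the function
\[
w_i=-\frac{(x-\ell_i)\phi_i'+\phi_i}{\ell_i\sigma_i}
\]
solves $L_+w=0$ on each edge, with $w(0)=1$ and $w_i(\ell_i)=0$. So the decomposition $\cQ=\cQ_0\dotplus\C w$ is $\fl_+$-orthogonal. By choosing $\alpha$ we may give $\delta=\fl_+[w]$ any positive value. Then $L_+$ is invertible, $p_c=3$, and
\[
\langle L_+^{-1}v,v\rangle=\langle(L_+^D)^{-1}v,v\rangle+\delta^{-1}|\langle v,w\rangle|^2.
\]

We have $\phi_i(x)=\sgn(\sigma_i)|\sigma_i|^{1/2}\Phi(|\sigma_i|^{1/2}x)$, where $\Phi$ is the bump with $\Phi'(0)=1$. It follows that
\[
\langle\phi_i,w_i\rangle=-\frac{\|\phi_i\|^2}{2\ell_i\sigma_i}=-B\sgn\sigma_i,\qquad \langle(L_{+,i}^D)^{-1}\phi_i,\phi_i\rangle=-d|\sigma_i|^{-1/2},
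\]
where $B>0$ and $d$ do not depend on $i$. We claim that $d>0$. By Lemma \ref{lem:subcritical}, the form of $L_{+,i}^D$ is positive definite on $H_0^1\cap\{\phi_i\}^\perp$. This space is the form-orthogonal complement of $\chi=(L^D_{+,i})^{-1}\phi_i$. If $d=0$, then $\chi$ would be a null vector in it. If $d<0$, then $L_{+,i}^D$ would be positive. Both are impossible.

Choose $\delta=3B^2/(5d)$. For $v=(a_i\phi_i)_i$ with real $a_i$ we obtain
\[
d^{-1}\langle L_+^{-1}v,v\rangle=\tfrac53(a_1+a_2-a_3)^2-a_1^2-\tfrac12a_2^2-\tfrac1{\sqrt5}a_3^2.
\]
This is negative for $a=(1,1,1)$, so $\langle L_+^{-1}\phi,\phi\rangle<0$. It is positive for $a=(5,0,1)$, and in this case $v\in\ker L_-$ by \eqref{kerL-}. Corollary \ref{cor:VK} therefore gives $\la>0$ and $g\in\cD$ with $\fs_\la[g]<0$.

Keeping $\alpha$ fixed, replace the initial data by $\phi_i(0)=\e>0$ and $\phi_i'(0)=\sigma_i+\alpha\e/3$, and end each edge at the zero closest to $\ell_i$. Identify the new graph with the old one by diffeomorphisms which equal the identity near the central vertex and converge to the identity in $C^2$ as $\e\to0$. Under this identification $\fl_+$ and $\fs_\la$ converge in norm as forms on $\cQ$ and $\cD$, respectively, and $\phi$ converges uniformly. So for small $\e$ the operator $L_+$ is still invertible, $p_c=3$, $\langle L_+^{-1}\phi,\phi\rangle<0$ and $\mu^*\ge1$.

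Now $\phi(0)\ne0$, so $\ker L_-=\spn\{\phi\}$. By \eqref{concavity}, $t''(0)<0$ and $\fc=1$. The first two edges each contain one interior zero and the third contains none, so $q_c=2$ by Lemma \ref{lem:Sturm}(4). Thus $p_c-q_c-\fc=0$, and \eqref{chain} gives $n_+(\cL)\ge2$.
\end{proof}

\end{document}
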